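\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\kk}{\kappa}

\title{A short proof of temporal oscillations in\\
Becker-D\"oring equations with atomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pego and Vel\'azquez on unstable
eigenvalues and Hopf bifurcations in a finite Becker-D\"oring system whose
largest clusters atomize. An exact formula for the characteristic polynomial
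and one elementary inequality replace the localization of the whole spectrum.
One side assertion of the original theorem, that the real parts of the first
$k$ unstable pairs keep increasing after they cross the imaginary axis, turns
out to be false for large $k$. We prove this, give a criterion for when that
assertion holds, and prove all the other assertions in full.
\end{abstract}

\noindent{\it Keywords.} Hopf bifurcation, shattering, characteristic
polynomial, time periodic solution

\noindent{\it Mathematics Subject Classification.} 34C23, 34A34, 15A18

\section{Introduction}

The Becker-D\"oring equations describe clusters that change size by gaining or
losing one monomer at a time. In their classical form they satisfy detailed
balance, and the decay of a free energy prevents sustained oscillations; see
\cite{BCP} and the review \cite{HY}. An irreversible reaction that returns large
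clusters to the monomer pool destroys this structure. Pego and Vel\'azquez
\cite{PV} showed that it can produce time-periodic solutions.

In their model $n_\ell(t)$ is the density of clusters of size $\ell\le M$, and
clusters of size $M$ break into $M$ monomers with rate constant $K>0$. With the
fluxes $J_\ell=n_1n_\ell-n_{\ell+1}$, the equations are
\begin{align}
\D_t n_1&=-J_1-\sum_{\ell=1}^{M-1}J_\ell+MKn_M, \label{e:n1}\\
\D_t n_\ell&=J_{\ell-1}-J_\ell,\qquad 2\le \ell\le M-1, \label{e:nl}\\
\D_t n_M&=J_{M-1}-Kn_M. \label{e:nM}
\end{align}
The mass $\sum_\ell \ell n_\ell$ is conserved. The main theorem of \cite{PV}
describes how, for large $M$, pairs of eigenvalues of the linearized system enter
the right half plane one after another as $K\sqrt M$ increases. Each crossing
gives a Hopf bifurcation.

Our purpose is to give a much shorter proof. Apart from the Hopf bifurcation
theorem, it uses only linear algebra and basic complex analysis. It also shows
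that one inequality in the original statement needs a restriction
(Proposition~\ref{p:mono}). The Hopf bifurcations are not affected by this.

\section{Background and motivation}

{\em Oscillations in related models.}
Persistent oscillations were found numerically in aggregation models with
collisional shattering by Matveev {\it et al.}~\cite{Mat}, and Budzinskiy,
Matveev and Krapivsky \cite{BMK} gave numerical evidence of Hopf bifurcation in
addition-shattering kinetics. Niethammer, Pego, Schlichting and Vel\'azquez
\cite{NPSV} studied oscillations in a formal limit of a Becker-D\"oring system
with injection and depletion. For the system \eqref{e:n1}--\eqref{e:nM} we know
of no proof other than the one in \cite{PV}.

{\em The proof of Pego and Vel\'azquez.}
In \cite{PV}, eigenvectors are written as combinations of two geometric
sequences, which reduces the eigenvalue problem to a $2\times2$ determinant.
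(This is a standard device for tridiagonal matrices with modified boundary rows;
see, e.g., \cite{VHB}.) The determinant is expanded into a function with $2M+4$
zeros. All of these are located by Rouch\'e's theorem, through separate estimates
in several regions, first for a truncation and then for the function itself.
Further estimates single out the zeros that can be unstable, and an analysis of
generalized eigenvectors gives simplicity.

{\em The present approach.}
We take from \cite{PV} the geometric sequences, the scaling, the limiting
equation, and the idea of following its roots by differentiating in the
parameter. Section~\ref{s:limit} is a condensed and corrected form of
\cite[Section~7]{PV}. The rest of the argument is replaced by two observations.
First, if the monomer equation is exchanged for mass conservation, the
$2\times2$ determinant gives the characteristic polynomial exactly, so
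multiplicities need no separate study. Second, the remaining spectrum need not be
located. If $\re\lambda\ge0$, the smaller of the two geometric ratios lies in the
disk $|r|^2+|1-r|^2\le1$. On this disk, as well as near $r=1$, a single
approximation of the determinant is valid. It yields both the a priori bound and
the limiting equation. No result of \cite{PV} is used in the proofs.

\section{Equilibria, linearization, and main results}

\subsection{Linearization at constant equilibria}

Put $A=1+K$. The state $n_1=\dots=n_M=A$ is an equilibrium, all fluxes being
equal to $KA$. Let $B$ be the Jacobian matrix of \eqref{e:n1}--\eqref{e:nM} at
this state. Then
\begin{align}
(Bv)_\ell&=Av_{\ell-1}-(A+1)v_\ell+v_{\ell+1},\qquad 2\le\ell\le M-1,
\label{e:Bl}\\
(Bv)_M&=A(v_1+v_{M-1}-v_M), \label{e:BM}
\end{align}
and the first row is determined by mass conservation:
\begin{equation}\label{e:mass}
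(1,2,\dots,M)\,B=0 .
\end{equation}
An eigenvalue is called \emph{unstable} if its real part is positive, and
\emph{simple} if its algebraic multiplicity is one. The bifurcation parameter is
\[
\kk=K\sqrt M .
\]
Primes on curves denote derivatives in $\kk$.

\subsection{Main results}

The limit $M\to\infty$ is governed by the function
\begin{equation}\label{d:Delta}
\Delta(z,\kk)=1+\kk^2g(z),\qquad
g(z)=\int_0^1ue^{-zu}\,du=\frac{1-(1+z)e^{-z}}{z^2}.
\end{equation}
(The function $Q$ of \cite{PV} is $\kk^{-2}z^2e^z\Delta$.) For $j=1,2,\dots$
define $t_j>0$ and $\kk_j^0$ by
\begin{equation}\label{d:tj}
t_j-\arctan t_j=(2j-1)\pi,\qquad \kk_j^0=\Bigl(\sqrt{1+t_j^2}-1\Bigr)^{1/2}.
\end{equation}
Both sequences increase to infinity, with $(2j-1)\pi<t_j<(2j-\frac12)\pi$ and
$1<\kk_j^0<\sqrt{t_j}<t_j$. Lemma~\ref{l:limit} below provides analytic curves
$z_j(\kk)$, $\kk>0$, of zeros of $\Delta$ with $z_j(\kk_j^0)=it_j$.

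\begin{theorem}\label{t:eigs}
Let $k\in\N$ and $\beta_0\in(0,1)$. Choose any
$\beta_k\in(\kk^0_k,\kk^0_{k+1})$ and set $I=[\beta_0,\beta_k]$. There are
constants $M_{0,k}$ and $\hat C_k$ such that the following hold for
$M>M_{0,k}$.
\begin{enumerate}
\item For $\kk\in I$, zero is a simple eigenvalue of $B$. Every other eigenvalue
with $\re\lambda\ge0$ is non-real and simple, and
$|\lambda|\le\hat C_kM^{-3/2}$.
\item There are numbers
$\beta_0=\kk_0<\kk_1<\dots<\kk_k<\kk_{k+1}=\beta_k$ and analytic curves
$\lambda_1,\dots,\lambda_k\colon I\to\CC$ of simple eigenvalues, distinct for
each $\kk$, such that:
\begin{enumerate}
\item $\re\lambda_j(\kk)$ has the sign of $\kk-\kk_j$, and the nonzero
eigenvalues with $\re\lambda\ge0$ are the $\lambda_j(\kk)$ with $\kk_j\le\kk$
and their conjugates. In particular, $B$ has exactly $j$ conjugate pairs of
unstable eigenvalues when $\kk_j<\kk<\kk_{j+1}$, for $j=0,\dots,k$.
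\item $\im\lambda_j>0$ on $I$, and $\im\lambda_j'>0$ on $[\kk_j,\beta_k]$.
\item $\re\lambda_j'>0$ on $[\kk_j,\min(t_j,\beta_k)]$, an interval that
contains $\kk_j$.
\end{enumerate}
\end{enumerate}
Moreover, as $M\to\infty$, for $j=1,\dots,k$,
\begin{equation}\label{e:C1}
\kk_j\to\kk_j^0\qquad\text{and}\qquad
M^{3/2}\lambda_j(\kk)\to\kk z_j(\kk)\quad\text{in }C^1(I).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:hopf}
For $M>M_{0,k}$ and $j=1,\dots,k$, the system \eqref{e:n1}--\eqref{e:nM}
undergoes a Hopf bifurcation from the constant equilibrium at $\kk=\kk_j$. In
particular, it has positive nonconstant periodic solutions for some values of
$\kk$ arbitrarily close to $\kk_j$.
\end{theorem}

Theorem~\ref{t:hopf} is Theorem~3.3 of \cite{PV}. (We refer throughout to the
arXiv text.) Theorem~\ref{t:eigs} contains every assertion of Theorem~3.2 there,
with one exception. In place of 2(c), that theorem asserts that for a suitable
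$\beta_k$ and all large $M$,
\begin{equation}\label{e:strong}
\re\lambda_j'>0\quad\text{on all of }[\kk_j,\beta_k],\qquad j=1,\dots,k.
\end{equation}
This cannot be proved for all $k$, because it is false. Its validity depends on
the sign of
\[
\mu_k=\min\bigl\{\re\,(\kk z_j)'(\kk):\ 1\le j\le k,\ \
\kk_j^0\le\kk\le\kk_k^0\bigr\}.
\]

\begin{proposition}\label{p:mono}
\begin{enumerate}
\item[(i)] If $\mu_k>0$, then \eqref{e:strong} holds for $\beta_k$ close to
$\kk_k^0$ and $M$ large. So \cite[Theorem~3.2]{PV} holds as stated for this $k$.
\item[(ii)] If $\mu_k<0$, then the statement of \cite[Theorem~3.2]{PV} fails for
this $k$, for every choice of $\beta_k$, $\kk_j$ and $\lambda_j$.
\item[(iii)] We have $\mu_k>0$ for $k\le3$, and $\mu_k<0$ for all sufficiently
large $k$.
\end{enumerate}
\end{proposition}

We have not determined where the nonincreasing sequence $\mu_k$ changes sign.
The discrepancy arises in \cite[Lemma~7.3]{PV}, which states that $\re z_j'>0$
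for all $\kk\ge\kk^0_j$, whereas the computation preceding it assumes
$\im z_j>\kk$. Proposition~\ref{p:mono} is proved in Section~\ref{s:mono} and is
not needed for the two theorems.

\section{Reformulation of the eigenvalue equation}

Given $\lambda$, let $r$ and $s$ be the roots of
$\xi^2-(\lambda+A+1)\xi+A=0$, so that
\begin{equation}\label{e:rs}
r+s=\lambda+A+1,\qquad rs=A,\qquad \lambda=\frac{(1-r)(A-r)}{r}.
\end{equation}
Define the polynomials
\[
S(\xi)=\sum_{\ell=1}^M\ell\,\xi^{\ell-1},\qquad f(\xi)=A+\xi^{M-1}(1-\xi).
\]
Summation by parts gives
\begin{equation}\label{e:S}
(1-\xi)S(\xi)=\sum_{\ell=0}^{M-1}\xi^\ell-M\xi^M,\qquad
(1-\xi)^2S(\xi)=1-\xi^M-M\xi^M(1-\xi).
\end{equation}
The next identity is algebraic, and $K$ may be complex.

\begin{lemma}\label{l:det}
$(s-r)\det(\lambda-B)=\lambda\,\bigl(S(s)f(r)-S(r)f(s)\bigr)$.
\end{lemma}

\begin{proof}
Add to the first row of $\lambda-B$ the $\ell$th row times $\ell$, for each
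$\ell\ge2$. By \eqref{e:mass} the first row becomes $\lambda(1,2,\dots,M)$.
Hence $\det(\lambda-B)=\lambda\det C$, where $C$ is $\lambda-B$ with its first
row replaced by $(1,2,\dots,M)$.

Let $V(\xi)=(1,\xi,\dots,\xi^{M-1})^T$, and let $e_1,\dots,e_M$ be the standard
basis. For $\xi\in\{r,s\}$, equations \eqref{e:Bl}--\eqref{e:BM} give
\[
CV(\xi)=S(\xi)e_1-f(\xi)e_M .
\]
The matrix $P$ with columns $V(r),V(s),e_3,\dots,e_M$ has determinant $s-r$. In
$CP$, move the last row up to second place, at the cost of a factor
$(-1)^{M-2}$. The result is block upper triangular. Its first diagonal block is
\[
\begin{pmatrix}S(r)&S(s)\\-f(r)&-f(s)\end{pmatrix}.
\]
The second consists of rows $2,\dots,M-1$ and columns $3,\dots,M$ of $C$, and is
lower triangular with diagonal entries $-1$. The two signs cancel.
\end{proof}

We parametrize $r$, $s$ and $\lambda$ by
\begin{equation}\label{d:z}
r=1-\frac zM,\qquad s=\frac Ar,\qquad
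\lambda=\Lambda_M(z,\kk):=M^{-3/2}\,\frac{z\,(\kk+z/\sqrt M)}{1-z/M},
\end{equation}
in accordance with \eqref{e:rs}. Wherever $f(r)S(s)\ne0$, Lemma~\ref{l:det}
takes the form
\begin{equation}\label{e:factor}
(s-r)\det(\lambda-B)=\lambda\,f(r)S(s)\,\Delta_M(z,\kk),\qquad
\Delta_M(z,\kk):=1-\frac{S(r)f(s)}{f(r)S(s)} .
\end{equation}

\section{Analysis of roots of $\Delta$}\label{s:limit}

\begin{lemma}\label{l:limit}
There are analytic curves $z_j\colon(0,\infty)\to\{\im z>0\}$, $j\in\N$, such
that for each $\kk$ the $z_j(\kk)$ are distinct simple zeros of
$\Delta(\cdot,\kk)$, and:
\begin{enumerate}
\item[(i)] $z_j(\kk_j^0)=it_j$, and $\re z_j(\kk)$ has the sign of
$\kk-\kk_j^0$.
\item[(ii)] Every zero with $\re z\ge0$ and $\im z\ge0$ equals $z_j(\kk)$ for
some $j$ with $\kk^0_j\le\kk$.
\item[(iii)] $\im z_j'>0$ on $[\kk_j^0,\infty)$, and $\re z_j'>0$ on
$[\kk_j^0,t_j]$.
\end{enumerate}
\end{lemma}

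\begin{proof}
{\bf Step 1.} {\em Continuation of zeros.}
Since $g>0$ on $\R$, there are no real zeros. By \eqref{d:Delta}, the zeros are
the non-real solutions of
\begin{equation}\label{e:root}
\kk^2(1+z)e^{-z}=z^2+\kk^2 .
\end{equation}
Differentiating $z^2g(z)$ gives $z\,\D_zg+2g=e^{-z}$. So at a zero,
\begin{equation}\label{e:Dz}
z\,\D_z\Delta=2+\kk^2e^{-z}=\frac{(1+z)^2+1+\kk^2}{1+z}.
\end{equation}
Suppose this vanishes. The middle expression shows that $e^{-z}=-2/\kk^2$, so
$|\im z|\ge\pi$. The last one shows that $z=-1\pm i\sqrt{1+\kk^2}$. Then
$\kk^2=2/e$ and $|\im z|<\sqrt2$, a contradiction. So all zeros are simple.

By the implicit function theorem they move analytically with $\kk$. Since
$\kk\,\D_\kk\Delta=-2$ at a zero, they satisfy
\begin{equation}\label{e:ode}
\kk z'=\frac{2z(1+z)}{(1+z)^2+1+\kk^2}.
\end{equation}
The right side is bounded for large $|z|$, locally uniformly in $\kk$, so no
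zero escapes to infinity at a finite positive value of $\kk$. Thus each zero
lies on a unique analytic curve of zeros defined for all $\kk>0$. These curves
meet neither each other nor the real axis.

{\bf Step 2.} {\em Direction of motion.}
Suppose $\re z\ge0$ and $\im z>0$. Inverting \eqref{e:ode} gives
\begin{equation}\label{e:dir}
\frac2{\kk z'}=1+\frac{2+\kk^2}{z}-\frac{1+\kk^2}{1+z}=1-b+(a-b)\bar z,
\end{equation}
where $a=(2+\kk^2)/|z|^2$ and $b=(1+\kk^2)/|1+z|^2$. Since $a>b$, we have
$\im z'>0$. Also $\re z'>0$ whenever $b<1$.

{\bf Step 3.} {\em Crossings.}
For $z=it$ with $t>0$, equation \eqref{e:root} reads
\[
\sqrt{1+t^2}\;e^{-i(t-\arctan t)}=1-t^2/\kk^2 .
\]
The left side has modulus greater than $1$, and the right side is real and less
than $1$. So the equation holds exactly when both sides equal $-\sqrt{1+t^2}$,
that is, when $(t,\kk)=(t_j,\kk_j^0)$ for some $j$. At these points $b<1$,
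because $\kk_j^0<t_j$. Hence a curve of zeros can meet the imaginary axis only
by crossing it from left to right, and it does so at most once.

Let $z_j$ be the curve with $z_j(\kk_j^0)=it_j$. These curves are distinct and
satisfy (i). For $\re z\ge0$ we have $|g(z)|\le\frac12$, so every curve of zeros
lies in $\re z<0$ when $\kk<\sqrt2$. A zero in the closed first quadrant must
therefore have reached it through one of the points $it_j$, which proves (ii).
Finally, Step~2 gives $\im z_j'>0$ for $\kk\ge\kk_j^0$. For $\kk_j^0<\kk\le t_j$
it follows that $\im z_j>t_j\ge\kk$, so $b<1$ there too. This proves (iii).
\end{proof}

\section{Analysis of roots of $\Delta_M$}

\subsection{Approximation of the determinant}

\begin{lemma}\label{l:approx}
Fix $c>0$, and suppose that
\begin{equation}\label{h:approx}
|\kk|\le 1/c,\qquad |s|\ge1+cM^{-1/2},\qquad |r^{M-1}(1-r)|\le M^{-1/2}.
\end{equation}
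Then $f(r)S(s)\neq0$ for $M$ large, and, with constants depending only on $c$,
\begin{equation}\label{e:approx}
\Delta_M=1+\bigl(1+O(M^{-1/2})\bigr)\frac{(A-r)^2S(r)}{Mr}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|s-1|\ge cM^{-1/2}$, and $|s|^{1-M}$ is smaller than any power of
$1/M$. So, using \eqref{e:S}, the quantities
\[
\frac{(s-1)S(s)}{Ms^M}=1-\frac{1-s^{-M}}{M(s-1)},\qquad
\frac{-f(s)}{s^{M-1}(s-1)}=1-\frac{A}{s^{M-1}(s-1)}
\]
are both $1+O(M^{-1/2})$. The same is true of $f(r)$ and $A$. Insert this in the
definition of $\Delta_M$ and use $(s-1)^2/s=(A-r)^2/(Ar)$.
\end{proof}

\subsection{Convergence}

We allow complex $\kk$ here, so that Cauchy's estimates will control
derivatives.

\begin{proposition}\label{p:conv}
On each compact subset of $\CC\times\{\re\kk>0\}$, for $M$ large, $\Delta_M$ is
analytic and
\begin{equation}\label{e:char}
\det(\Lambda_M(z,\kk)-B)=z\,\Delta_M(z,\kk)\,E_M(z,\kk)\quad\text{when }
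\kk+z/\sqrt M\ne0,
\end{equation}
where $E_M$ is analytic and nowhere zero. (The proviso holds for all large $M$.)
Moreover, $\Delta_M\to\Delta$ and $M^{3/2}\Lambda_M\to\kk z$ uniformly on the
set.
\end{proposition}

\begin{proof}
On a compact set, $|A|\ge1+M^{-1/2}\re\kk$, $r=1+O(1/M)$ and $r^{M-1}=O(1)$. So
\eqref{h:approx} holds for some $c$ when $M$ is large. Also
$\sqrt M(s-r)\to\kk\ne0$. Hence \eqref{e:char} follows from \eqref{d:z} and
\eqref{e:factor}. The limit of $M^{3/2}\Lambda_M$ is clear from \eqref{d:z}.
Finally, $M(A-r)^2=(\kk+z/\sqrt M)^2\to\kk^2$, and
\[
\frac{S(r)}{M^2}=\frac1M\sum_{\ell=1}^M\frac\ell M\Bigl(1-\frac zM\Bigr)^{\ell-1}
=\frac1M\sum_{\ell=1}^M\frac\ell M\,e^{-z\ell/M}+O(1/M)\ \to\ g(z)
\]
uniformly. Now \eqref{e:approx} gives $\Delta_M\to\Delta$.
\end{proof}

\subsection{A bound for roots in the unstable range}

\begin{proposition}\label{p:bound}
Let $I\subset(0,\infty)$ be compact. There is $R>0$ such that, for large $M$ and
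$\kk\in I$, each eigenvalue $\lambda\ne0$ of $B$ with $\re\lambda\ge0$ has the
form $\Lambda_M(z,\kk)$ with $\Delta_M(z,\kk)=0$ and $|z|\le R$.
\end{proposition}

\begin{proof}
Label the roots in \eqref{e:rs} so that $|r|\le|s|$, and put $z=M(1-r)$, which
is nonzero. Then $|s|\ge\sqrt A>1$, and
\[
(1-|r|)(|s|-1)=|r|+|s|-A-1\ge\re\lambda\ge0 .
\]
Thus $|r|\le1$ and $|s|\ge A$. Next,
\[
A+1\le\re(r+s)=(|r|^2+A)\frac{\re r}{|r|^2},
\]
and therefore $\re r\ge|r|^2$. Equivalently, $|1-r|^2\le1-|r|^2$. With
$\rho=|r|^2$ it follows that
\[
M|r^{M-1}(1-r)|^2\le M\rho^{M-1}(1-\rho)
\le(1+\rho+\dots+\rho^{M-1})(1-\rho)\le1 .
\]
So \eqref{h:approx} holds. For large $M$, \eqref{e:factor} gives
$\Delta_M(z,\kk)=0$, and \eqref{e:approx} becomes
\begin{equation}\label{e:r}
Mr=-\bigl(1+O(M^{-1/2})\bigr)(A-r)^2S(r).
\end{equation}
By \eqref{e:S} we have $|(1-r)S(r)|\le2M$ and $|(1-r)^2S(r)|\le2+\sqrt M$. Since
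$|A-r|^2\le2K^2+2|1-r|^2$, equation \eqref{e:r} implies that for large $M$
\[
|r|\le\frac{8\kk^2}{|z|}+\frac{12}{\sqrt M}.
\]
If there were no such $R$, we would have $|z|\to\infty$ along a sequence of
these eigenvalues with $M\to\infty$. Then $r\to0$, and so $(A-r)^2S(r)\to1$. By
\eqref{e:r}, $Mr\to-1$. This contradicts $\re r\ge0$.
\end{proof}

\section{Analysis of eigenvalues of $B$}

\subsection{Proof of Theorem~\ref{t:eigs}}

Throughout, $M$ is large and $1\le j\le k$.

{\bf Step 1.} {\em Curves of eigenvalues.}
The zeros $z_j(\kk)$ are simple and $I$ is compact. So there are $\delta>0$ and
a complex neighborhood $U$ of $I$, with compact closure in $\re\kk>0$, such that
each $z_j$ extends analytically past $\overline U$ and, for
$\kk\in\overline U$, is the only zero of $\Delta(\cdot,\kk)$, counted with
multiplicity, in the disk $|z-z_j(\kk)|\le\delta$.

By Proposition~\ref{p:conv} and Rouch\'e's theorem, $\Delta_M(\cdot,\kk)$ has
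exactly one zero $z_j^M(\kk)$ in this disk, and it is simple. It is analytic in
$\kk$ by the implicit function theorem. Since $\delta$ can be taken arbitrarily
small, $z_j^M\to z_j$ uniformly on $U$. Put
\[
\lambda_j(\kk)=\Lambda_M(z_j^M(\kk),\kk).
\]
Then $M^{3/2}\lambda_j\to\kk z_j$ uniformly on $U$, and hence in $C^1(I)$ by
Cauchy's estimates. In particular, on $I$ the $\lambda_j$ are distinct, have
positive imaginary part, and are $O(M^{-3/2})$.

For $\kk\in I$, the right side of \eqref{e:char} has a simple zero at
$z=z^M_j(\kk)$. It also has a simple zero at $z=0$, because
$\Delta(0,\kk)=1+\kk^2/2\neq0$. By the chain rule, $\lambda_j(\kk)$ and $0$ are
simple roots of $\det(\lambda-B)$.

{\bf Step 2.} {\em Signs.}
By Lemma~\ref{l:limit}, $\re(\kk z_j)$ has the sign of $\kk-\kk_j^0$. Its
derivative, the real part of $(\kk z_j)'=z_j+\kk z_j'$, is positive on
$[\kk_j^0,t_j]$. Likewise $\im(\kk z_j)'>0$ on $[\kk_j^0,\infty)$. Both
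inequalities persist slightly to the left of $\kk_j^0$, which is an interior
point of $I$. By $C^1$ convergence, $\re\lambda_j$ has exactly one zero $\kk_j$
in $I$, it has the sign of $\kk-\kk_j$, and $\kk_j\to\kk_j^0$. The ordering of
the $\kk_j$, parts 2(b) and 2(c), and \eqref{e:C1} follow.

{\bf Step 3.} {\em There are no other eigenvalues.}
We claim that for $\kk\in I$, every eigenvalue $\lambda\ne0$ with
$\re\lambda\ge0$ and $\im\lambda\ge0$ is one of
$\lambda_1(\kk),\dots,\lambda_k(\kk)$. If not, take a sequence of
counterexamples with $M\to\infty$. By Proposition~\ref{p:bound} they have the
form $\Lambda_M(z,\kk)$ with $\Delta_M(z,\kk)=0$, and along a subsequence
$(z,\kk)\to(z_*,\kk_*)$. By Proposition~\ref{p:conv}, $\Delta(z_*,\kk_*)=0$, and
$\kk_*z_*=\lim M^{3/2}\lambda$ lies in the closed first quadrant.
Lemma~\ref{l:limit}(ii) gives $z_*=z_j(\kk_*)$, where $j\le k$ because
$\kk_*<\kk^0_{k+1}$. So eventually $|z-z_j(\kk)|<\delta$. This forces
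$z=z_j^M(\kk)$ and $\lambda=\lambda_j(\kk)$, a contradiction.

Since $B$ is real, the claim and Steps 1 and 2 prove parts 1 and 2(a). \qed

\subsection{Proof of Theorem~\ref{t:hopf}}

We use the Hopf bifurcation theorem in the following form; see \cite{CH,CR}.

\begin{quote}
Let $F(v,\kk)$ be a smooth family of vector fields on a finite-dimensional real
vector space, with $F(0,\kk)=0$. Suppose that the only eigenvalues of
$D_vF(0,\kk_*)$ on the imaginary axis are a simple pair $\pm i\omega$,
$\omega>0$, and that the continuation $\lambda(\kk)$ of $i\omega$ satisfies
$\re\lambda'(\kk_*)\ne0$. Then a one-parameter family of nonconstant periodic
solutions of $\D_tv=F(v,\kk)$ branches from $(0,\kk_*)$, with periods tending to
$2\pi/\omega$.
\end{quote}

Write $n_\ell=A+v_\ell$ with $v$ in $X=\{v\in\R^M:\sum_\ell\ell v_\ell=0\}$. By
mass conservation, \eqref{e:n1}--\eqref{e:nM} defines a polynomial family of
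vector fields on $X$ that vanish at $v=0$, with linearization $B|_X$. Since $B$
maps $\R^M$ into $X$, the characteristic polynomial of $B|_X$ is
$\det(\lambda-B)/\lambda$. At $\kk=\kk_j$, Theorem~\ref{t:eigs} shows that its
only roots on the imaginary axis are the simple pair $\pm\lambda_j(\kk_j)$, and
that $\re\lambda_j'(\kk_j)>0$. So the Hopf theorem applies. The resulting
solutions are positive when $v$ is small. \qed

\subsection{Monotonicity of the real parts}\label{s:mono}

\begin{proof}[Proof of Proposition~\ref{p:mono}]
(i) If $\mu_k>0$ and $\beta_k$ is close to $\kk_k^0$, then $\re(\kk z_j)'>0$ on
a neighborhood of $[\kk_j^0,\beta_k]$ for each $j\le k$. Now apply
\eqref{e:C1}.

(ii) If $\mu_k<0$, there are $j<k$ and $\kk_*\in(\kk_j^0,\kk_k^0)$ with
$\re(\kk z_j)'(\kk_*)<0$. Suppose that $\tilde\beta_k$, $\tilde\kk_i$ and
$\tilde\lambda_i$ satisfy the statement of \cite[Theorem~3.2]{PV} for all large
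$M$. Apply Theorem~\ref{t:eigs} with an index $k'\geq k$ so large that
$\beta_{k'}>\tilde\beta_k$. The $\tilde\kk_i$, $1\le i\le k$, are the first $k$
points at which the number of unstable eigenvalues jumps, so
$\tilde\kk_i=\kk_i$. The eigenvalue $\tilde\lambda_j(\kk_j)$ lies on the
positive imaginary axis, so it equals $\lambda_j(\kk_j)$. As this eigenvalue is
simple, $\tilde\lambda_j=\lambda_j$ near $\kk_j$, and then on all of
$[\beta_0,\tilde\beta_k]$ by analyticity. But for large $M$, \eqref{e:C1} gives
$\kk_j<\kk_*<\kk_k<\tilde\beta_k$ and $\re\lambda_j'(\kk_*)<0$. This contradicts
\eqref{e:strong}.

(iii) We have $\kk_3^0<\sqrt{11\pi/2}<4\pi/3<\pi+\arctan\pi<t_1$. So $\mu_k>0$
for $k\le3$ by Lemma~\ref{l:limit}.

For the second claim it suffices to find one $j$ for which $\re(\kk z_j)$ fails
to be nondecreasing on $[\kk_j^0,\infty)$. Let $T=2\pi j$, and write
$z=z_j(\kk)=x+iy$ for $\kk\ge\kk_j^0$, so that $x\ge0$ and $y>0$. By
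\eqref{e:root},
\begin{equation}\label{e:ez}
e^z=\frac{\kk^2(1+z)}{z^2+\kk^2}.
\end{equation}
Here $\arg(1+z)\in(0,\pi/2)$ and $\arg(z^2+\kk^2)\in[0,\pi]$, so $y$ is never an
odd multiple of $\pi$. Since $y=t_j$ at $\kk=\kk_j^0$, continuity gives
$|y-T|<\pi$.

Now let $T\le\kk\le\frac32T$. Since $|z|\ge T/2\ge1$, we have
$|z|\le|1+z|\le2|z|$ and $|z|\le|z+i\kk|\le4|z|$. Taking moduli in \eqref{e:ez}
gives
\[
\tfrac14\kk^2\le e^x\,|z-i\kk|\le2\kk^2 .
\]
At $\kk=T$ we have $|z-i\kk|\le x+\pi$, so $x\ge(2-o(1))\log T$ as
$j\to\infty$. At $\kk=\frac32T$ we have $|z-i\kk|\ge\frac12T-\pi$, so
$x\le\log T+O(1)$. Therefore
\[
\re(\kk z_j)\big|_{\kk=T}\ge(2-o(1))\,T\log T,\qquad
\re(\kk z_j)\big|_{\kk=3T/2}\le(\tfrac32+o(1))\,T\log T .
\]
For a fixed large $j$, the first value exceeds the second. Hence $\mu_k<0$ for
every $k$ with $\kk_k^0\ge\frac32T$.
\end{proof}

\begin{remark}
The growth rate peaks when the zero passes the pole $z=i\kk$ of \eqref{e:ez}.
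As an illustration, not used in the proof, take $j=100$. Solving \eqref{e:ez}
approximately gives $\re z_j\approx9.9$ at $\kk=200\pi$ and
$\re z_j\approx8.2$ at $\kk=220\pi$. Between these values $\re(\kk z_j)$ falls
from about $6200$ to about $5700$.
\end{remark}

\end{document}
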